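\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,enumerate}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{subsection}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\DD}{\mathbb D}
\newcommand{\OO}{\mathcal O}
\newcommand{\LL}{\overline{\mathcal L}}
\newcommand{\NN}{\overline{\mathcal N}}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fS}{\mathfrak S}
\newcommand{\fM}{\mathfrak M}
\newcommand{\sD}{\mathsf D}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Nm}{N}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\hgt}{ht}
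\DeclareMathOperator{\diag}{diag}
\begin{document}
\title{Heights of Small CM Cycles via Isogenies}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Guo's formula for the heights of small CM cycles on unitary Shimura varieties. We express the height of each point of such a cycle through an average of Faltings heights, and we read off its dependence on the embedding from an isogeny of a Lubin--Tate group. The averaged Colmez formula then supplies the $L$-function. The argument involves no generating series or special divisors, and it removes a restriction in the case $F=\Q$.
\end{abstract}

{\small\tableofcontents}

\section{Introduction}

This paper gives a new proof of the height formula of \cite[Theorem~1.1]{Guo}. The abelian variety at a small CM point has a natural quotient with complex multiplication by the maximal order. We compute the height of the point by following the Hodge line bundle through the quotient map.

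\subsection{The height formula}\label{intro formula}

Fix a CM extension $E/F$ with quadratic character $\eta$, and let $L_f(s,\eta)$ be the finite part of its Hecke $L$-function. Fix also a Hermitian space $(V,q)$ over $E$ of dimension $n+1\ge2$, whose signature is $(n,1)$ at one real place $\iota$ and $(n+1,0)$ at the others. We work with a lattice $\Lambda\subset V$ under the hypotheses of \cite{Guo}, which are listed in Section~\ref{notation}. The associated unitary Shimura variety has an integral model with a metrized Hodge line bundle $\LL$, described in Section~\ref{model}.

Let $W\subset V$ be an $E$-line that is negative at $\iota$. It determines a CM cycle of degree one, with closure $\mathcal P$ in the integral model. At a finite place $v$ of $F$, with residue cardinality $N_v$, write $W_v\cap\Lambda_v=\OO_{E_v}w_v$ and put
\[
 r_v=v(q(w_v)),\qquad
 c_v=\begin{cases}r_v,&v\text{ unramified in }E,\\ \max\{r_v-1,0\},&v\text{ ramified in }E.\end{cases}
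\]
Let $S_0(W)$ be the set of ramified places with $r_v=0$. Set $\epsilon_v=1,-1,0$ according as $v$ is split, inert or ramified, and define
\begin{equation}\label{av}
 a_v(c)=c-\frac{1-\epsilon_v}{N_v-\epsilon_v}\sum_{j=0}^{c-1}N_v^{-j}.
\end{equation}
In the three cases this equals, respectively,
\[
 c,\qquad c-\frac{2N_v(1-N_v^{-c})}{N_v^2-1},\qquad c-\frac{1-N_v^{-c}}{N_v-1}.
\]

\begin{theorem}\label{main}
For every such $W$,
\[
 \LL\cdot\mathcal P=-2\frac{L_f'(0,\eta)}{L_f(0,\eta)}+\sum_{v\nmid\infty}a_v(c_v)\log N_v.
\]
\end{theorem}

This theorem is due to Guo \cite{Guo}, who assumes $S_0(W)=\varnothing$ when $F=\Q$. He had earlier treated a special choice of $W$, with all $c_v=0$, by a comparison with quaternionic Shimura curves \cite[Theorem~1.1]{Guo2}. To reach general $W$, he compares the derivative of a theta--Eisenstein series with a generating series of arithmetic divisors. This requires explicit Whittaker functions, Green functions, lifting lengths and an adjunction formula. It also yields an arithmetic Siegel--Weil identity, which we do not address.

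Guo points out that for $F=\Q$ the functions $a_v$ are those in the isogeny formulas of Nakkajima--Taguchi \cite{NT} and Kudla--Rapoport--Yang \cite[Section~10]{KRY}, and he derives that case from \cite{NT} by means of auxiliary curves. We show that the same isogeny computation gives the local terms directly, for every $F$ and every $n$.

\subsection{A comparison with Faltings heights}\label{intro Faltings}

Let $d=[F:\Q]$, let $d_F$ be the absolute discriminant of $F$, and let $d_{E/F}$ be the norm of the discriminant of $E/F$. For a CM type $\Phi$ of $E$, let $h(\Phi)$ be the stable Faltings height of an abelian variety of type $(\OO_E,\Phi)$, taken with the metric $\|\alpha\|^2=(2\pi)^{-d}\int|\alpha\wedge\bar\alpha|$. It depends only on $\Phi$ by \cite[Theorem~0.3]{Col}. Put $\bar h=2^{-d}\sum_\Phi h(\Phi)$. The body of the paper proves the following identity.

\begin{theorem}\label{comparison}
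Every point $x$ of the CM cycle of $W$ has height
\[
 h_{\LL}(x)=4\bar h+\log(d_Fd_{E/F})+\sum_{v\nmid\infty}a_v(c_v)\log N_v.
\]
\end{theorem}

The $L$-function enters only through the averaged Colmez formula, a theorem of Andreatta--Goren--Howard--Madapusi Pera \cite[Theorem~A]{AGHMP} and Yuan--Zhang \cite[Theorem~1.1]{YZ}:
\begin{equation}\label{Colmez}
 \bar h=-\frac12\frac{L_f'(0,\eta)}{L_f(0,\eta)}-\frac14\log(d_Fd_{E/F}).
\end{equation}
We quote this deep result and do not reprove it. It concerns the field $E$ alone and says nothing about $V$, $\Lambda$ or $W$. The proof of Theorem~\ref{comparison} does not use it, so Theorem~\ref{main} for any single $W$ implies \eqref{Colmez} for $E$. Every proof of Theorem~\ref{main} must therefore either quote \eqref{Colmez} or establish it again. For $F\ne\Q$, the argument of \cite{Guo} in effect does the latter, by the method of \cite{YZ}.

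Two of our tools come from \cite[Part~I]{YZ}: pairs of CM types that differ at one place, and the use of Breuil--Kisin modules to twist a $p$-divisible group by a CM character. The evaluation of the constant in Section~\ref{global} is known in other normalizations; see \cite[Section~2]{YZ}, \cite[Section~9]{AGHMP} and \cite{Col,Zhao,GZ}. We include a proof in order to fix all discriminants and powers of $2\pi$. In particular, Guo--Zhao \cite{GZ} attach to a CM torus a normalized degree of the same kind as our invariant $\Delta$, and compare it with heights of special points up to a logarithmic error. They rewrite Theorem~\ref{main} in these terms, quoting the exact formula from \cite{Guo}.

\subsection{Idea of proof and organization}

A point $x$ of the cycle is a pair of abelian varieties $(A_0,A)$. Here $A_0$ has CM by $\OO_E$, and $A$ has a quotient $B$ with CM by $\OO_E$ whose type differs from that of $A_0$ at one place. In Section~\ref{geometry}, we write $h_{\LL}(x)$ in terms of an invariant $\Delta(A_0,B)$ and an ideal $\mathfrak c$. This ideal measures the failure of $A\to B$ to be surjective on one component of integral de Rham homology.

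In Section~\ref{local}, we compute $\mathfrak c$. It is unchanged when both Tate modules are twisted by a crystalline character, so we may replace $B$ by a Lubin--Tate group. Then $\mathfrak c$ is generated by the derivative of an isogeny of one-dimensional formal groups, and its valuation is a geometric sum.

In Section~\ref{global}, we show that $\Delta(A_0,B)$ depends only on $E$, and we evaluate it by averaging over CM types. Both theorems follow. We take definitions from \cite{Guo,Guo2}, but none of their results.

\section{The height of a CM point}\label{geometry}

In this section we describe the Hodge line bundle at a CM point. The outcome is the decomposition of the height in Proposition~\ref{decomposition}.

\subsection{Notation and normalizations}\label{notation}

The standing hypotheses are those of \cite[Section~2.1]{Guo}. The places of $F$ above $2$ split in $E$, and the places of $F$ ramified over $\Q$ are unramified in $E$. Moreover, $E$ is Galois over $\Q$ or contains an imaginary quadratic field; our argument makes no use of this last condition.

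Let $\varpi_v$ be a uniformizer of $F_v$ and $\mathfrak D_v$ the different of $E_v/F_v$. If $v$ is unramified in $E$, the lattice $\Lambda_v$ is self-dual. If $v$ is ramified, choose a uniformizer $\Pi$ of $E_v$ with $\bar\Pi=-\Pi$. Then $\Lambda_v$ is $\Pi$-modular for odd $n$ and almost $\Pi$-modular for even $n$. By \cite{Jac}, this means that it has a Gram matrix
\begin{equation}\label{Gram}
 \Pi\Omega+Q,\qquad
 (\Omega,Q)=\begin{cases}(\Omega',0),&n\text{ odd},\\
 \bigl(\diag(\Omega',0),\diag(0_n,\beta)\bigr),&n\text{ even},\end{cases}
\end{equation}
where $\Omega'$ is an invertible alternating matrix over $\OO_{F_v}$ and $\beta\in\OO_{F_v}^\times$.

Throughout, $K\subset\C$ is a sufficiently large finite Galois extension of $\Q$ containing the conjugates of $E$. We put $H_E=\Hom(E,K)$ and write $\Nm$ for absolute norms. For an $\OO_E\otimes\OO_K$-module $N$ and $\tau\in H_E$, put $N_\tau=N\otimes_{\OO_E\otimes\OO_K,\tau}\OO_K$. We use the same notation over other base rings; over a field of characteristic zero, $N_\tau$ is the $\tau$-eigenspace. For a Hermitian line bundle $\NN$ over $\OO_K$ with a nonzero section $s$, put
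\[
 \hgt(\NN)=\frac1{[K:E]}\Bigl(\log\#(\mathcal N/\OO_Ks)-\sum_{\rho:K\to\C}\log\|s\|_\rho\Bigr).
\]

The de Rham homology of an abelian scheme or $p$-divisible group $A$ sits in an exact sequence
\[
 0\longrightarrow\Fil A\longrightarrow\DD(A)\longrightarrow\Lie A\longrightarrow0.
\]
If $\OO_E$ acts on an abelian scheme $A/S$, then $\DD(A)$ is locally free over $\OO_E\otimes\OO_S$; see \cite[3.23]{RZ}. All abelian varieties over $K$ below are of CM type. We take $K$ so large that they have good reduction everywhere, and we apply $\DD$, $\Fil$ and $\Lie$ to their models over $\OO_K$.

For $\Sigma\subset H_E$, let $J_\Sigma$ be the kernel of $\OO_E\otimes\OO_K\to\prod_{\tau\in\Sigma}\OO_K$. Complete at a place of $K$ above $p$, let $\fp\mid p$ be a prime of $E$, and write $\OO_{E_\fp}=\Z_p[\alpha]$. The $\fp$-component of $J_\Sigma$ is then generated by $\prod(\alpha-\tau\alpha)$, the product being over the $\tau\in\Sigma$ that induce $\fp$. Hence $J_\Sigma$ is locally principal, is multiplicative in disjoint unions, and descends to the field of definition of $\Sigma$.

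\subsection{Integral models and the Hodge line bundle}\label{model}

We recall the definitions of \cite[Section~3.1]{Guo} and \cite[Section~2]{Guo2}. Extend $\iota$ to an element of $H_E$, let $\Phi\ni\iota$ be the CM type used to construct the model, and put
\[
 \sigma=\bar\iota,\qquad \Psi=(\Phi\setminus\{\iota\})\cup\{\sigma\}.
\]
Arithmetic degrees are computed on the model $\mathcal X$ of Rapoport--Smithling--Zhang \cite{RSZ}, which is flat over the integers of its reflex field. It carries polarized abelian schemes $(\mathcal A_0,\lambda_0)$ and $(\mathcal A,\lambda)$ with $\OO_E$-actions, on which the Rosati involutions induce complex conjugation. In characteristic zero their Lie algebras have types $\Phi$ and $n\Phi+\Psi$. One has $\Fil\mathcal A_0=J_\Phi\DD(\mathcal A_0)$. At a complex point $(A_0,A)$, the module
\begin{equation}\label{Betti}
 \Hom_{\OO_E}\bigl(H_1(A_0,\Z),H_1(A,\Z)\bigr),\qquad q(f)=\lambda_0^{-1}f^\vee\lambda f,
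\end{equation}
is a Hermitian lattice. Above the point $[z,g]$ of the Shimura variety it is $g\Lambda\subset V$, with the Hodge structure defined by the negative line $z$.

Put $\mathcal I=J_\Phi\Lie\mathcal A$. Its generic fiber is the line $(\Lie\mathcal A)_\sigma$. The Hodge line bundle is given by
\begin{equation}\label{Hodge}
 \mathcal L^{-1}=\mathcal Hom_{\OO_E\otimes\OO_{\mathcal X}}(\Fil\mathcal A_0,\mathcal I^{\vee\vee}).
\end{equation}
This combines the two cases of the definition in \cite{Guo}. Indeed, let $v$ be a place of $F$, viewed in the reflex field through $\iota$. If $v$ is unramified in $E$, the moduli problem requires $J_{\Phi\setminus\{\iota\}}\Lie\mathcal A$ to be, above $v$, the sum of a bundle of rank $n$ on which $\OO_E$ acts by $\iota$ and a line bundle on which it acts by $\sigma$. That line bundle is the one used in \cite{Guo}, and multiplication by $J_{\{\iota\}}$ shows that it equals $\mathcal I$. If $v$ is ramified in $E$, then $F_v/\Q_p$ is unramified, so the part $\Lie'$ of $\Lie\mathcal A$ on which $\OO_F$ acts by $\iota$ is a direct summand. In this case $\mathcal I$ is the image of $\Pi-\iota(\Pi)$ on $\Lie'$, denoted $\mathcal I_{\mathcal A}$ in \cite{Guo}.

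The metric is as follows. Take a complex point over any embedding $\rho$ of the reflex field, and tensor \eqref{Betti} with $\C$ along $\rho\sigma$. The fiber $\Hom(\DD(A_0)_\sigma,(\Lie A)_\sigma)$ of $\mathcal L^{-1}$ is the quotient of this Hermitian space by a positive hyperplane. We identify it with the orthogonal negative line and put $\|s\|^2=-q(s)$. This is the dual of the tautological metric.

The double dual in \eqref{Hodge} is in fact unnecessary. Near the CM cycle this is checked in \cite[Section~3.4]{Guo} with explicit charts; the following argument needs no chart.

\begin{lemma}\label{invertible}
The sheaf $\mathcal I$ is invertible. Consequently the natural map
\[
 \mathcal Hom_{\OO_E\otimes\OO_{\mathcal X}}\bigl(\DD(\mathcal A_0),\DD(\mathcal A)\bigr)\longrightarrow\mathcal L^{-1}
\]
is surjective.
\end{lemma}
\begin{proof}
The second assertion follows from the first. Locally, $J_\Phi$ has a generator $j$ and $\DD(\mathcal A_0)$ has a basis element $e$. A homomorphism $je\mapsto jy$ from $\Fil\mathcal A_0$ to $\mathcal I$ is induced by sending $e$ to a lift of $y$.

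For the first assertion, only points above a ramified place $v$ need attention. Let $R$ be the completed strict local ring at such a point. By flatness, $u=\iota(\Pi)$ is not a zero divisor in $R$. Let $Z$ be the matrix of $\Pi-u$ on $\Lie'\simeq R^{n+1}$. Its $2\times2$ minors vanish and $\tr Z=-2u$, because this holds over $R[1/p]$. It suffices to find a column of $Z$ which generates the others and has an entry that is not a zero divisor. If some entry of $Z$ is a unit, its column will do. So assume that $Z$ vanishes modulo the maximal ideal.

Let $\Fil'\subset\DD'$ be the summands corresponding to $\Lie'$. The polarization, suitably scaled, makes $\DD'$ a Hermitian module over $R[\Pi]=\OO_{E_v}\otimes_{\OO_{F_v}}R$ in which $\Fil'$ is isotropic. As $p\ne2$, this module is isomorphic to $\Lambda_v\otimes_{\OO_{F_v}}R$ by \cite[Theorem~3.16]{RZ}. Choose a basis with Gram matrix \eqref{Gram}. Since $\Pi$ acts by zero on the closed fiber of $\Lie'$, this basis maps to an $R$-basis of $\Lie'$, which we use to write $Z$. The columns of $\Pi-u-Z$ then lie in $\Fil'$, so
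\[
 (\Pi-u-Z)^t(\Pi\Omega+Q)(-\Pi-u-Z)=0.
\]
Substitute $\Pi=u$. The entries of $Z^t\Omega Z$ are combinations of $2\times2$ minors of $Z$, so we obtain $2uZ^t(u\Omega+Q)=-Z^tQZ$. Hence $(Q-u\Omega)Z$ is symmetric.

The product of an alternating and a symmetric matrix has trace zero. For odd $n$ this gives $\tr Z=0$, a contradiction. For even $n$, write $Z=\left(\begin{smallmatrix}Z'&y\\y'&z\end{smallmatrix}\right)$ with $z\in R$. Then $\Omega'Z'$ is symmetric and $\beta y'=-u(\Omega'y)^t$. Thus $\tr Z'=0$, $z=-2u$, and $z$ divides the last row. By the vanishing of the minors, the last column generates the others.
\end{proof}

\subsection{Local lattices and conductors}

Let $\Lambda_W$ be the orthogonal projection of $\Lambda$ to $W$. The next lemma expresses its two invariants through $c_v$; compare \cite[Section~2.4]{Guo}.

\begin{lemma}\label{lattice}
The values of $q$ on $\Lambda_{W,v}$ generate $\varpi_v^{-c_v}\OO_{F_v}$. Moreover, $W_v\cap\Lambda_v=\mathfrak a_v\Lambda_{W,v}$, where $\mathfrak a_v=\OO_{E_v}$ for $v\in S_0(W)$ and $\mathfrak a_v=\varpi_v^{c_v}\mathfrak D_v$ otherwise.
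\end{lemma}
\begin{proof}
We have $\Lambda_{W,v}=q(w_v)^{-1}\langle\Lambda_v,w_v\rangle w_v$, and $w_v$ is primitive in $\Lambda_v$. The ideal $\langle\Lambda_v,w_v\rangle$ is the unit ideal if $\Lambda_v$ is self-dual or $r_v=0$. Suppose that $v$ is ramified and $r_v\ge1$, and use the basis of \eqref{Gram}. If $n$ is even, the last coordinate of $w_v$ is divisible by $\Pi$, since $q(w_v)$ is not a unit. So, for either parity, $w_v$ has a unit coordinate in the block of $\Omega'$, and $\langle\Lambda_v,w_v\rangle=(\Pi)=\mathfrak D_v$. Both assertions follow in each case.
\end{proof}

\subsection{Decomposition of the height}\label{decomposition subsection}

Following the terminology of \cite{YZ}, a \emph{nearby pair} $(A_0,B)$ consists of two abelian varieties over $K$ with CM by $\OO_E$, such that exactly one embedding $\sigma$ lies in the type of $B$ but not in that of $A_0$. Both are equipped with $\Q$-polarizations inducing complex conjugation on $E$. For $\rho:K\to\C$, the invertible $\OO_E$-module
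\[
 M_\rho=\Hom_{\OO_E}\bigl(H_1(A_0^\rho,\Z),H_1(B^\rho,\Z)\bigr)
\]
has a Hermitian form $q$ as in \eqref{Betti}. We write $M$ for $M_\rho$ when $\rho$ is the inclusion, and $\mathfrak q$ for the fractional ideal of $F$ generated by $q(M)$. The line bundle
\[
 \mathcal N=\Hom_{\OO_K}\bigl(\DD(A_0)_\sigma,\DD(B)_\sigma\bigr)
\]
has fiber $M_\rho\otimes_{\rho\sigma}\C$ at $\rho$. We metrize it by $\|m\otimes1\|^2=|\rho\sigma(q(m))|$ and define
\begin{equation}\label{Delta}
 \Delta(A_0,B)=-\hgt(\NN)-\log\Nm\mathfrak q.
\end{equation}

The CM cycle of $W$ consists of the points $x$ of $\mathcal X$ above $[W_\iota,t]$, where $t$ is a finite adelic point of $\mathrm U(W)$. Each extends to an $\OO_K$-point $(A_0,A)$, and its height is $h_{\LL}(x)=\hgt(x^*\LL)$. The normalization of \cite[Section~3.1]{Guo} says that $\LL\cdot\mathcal P$ is a weighted average of these heights, with total weight one.

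Fix such a point $x$. Replacing $\Lambda$ by $t\Lambda$ changes no $r_v$, so we may assume that the lattice \eqref{Betti} is $\Lambda$. The vectors of $W^\perp$ have Hodge type $(0,0)$, so they are rational multiples of homomorphisms $A_0\to A$. Their images generate an abelian subvariety $A'\subset A$ that is $\OO_E$-linearly isogenous to $A_0^n$. Let
\[
 \pi:A\longrightarrow B=A/A'
\]
be the quotient. Then $B$ has type $(\OO_E,\Psi)$. We give it the $\Q$-polarization transported from the orthogonal complement of $A'$. This makes $(A_0,B)$ a nearby pair with $M=\Lambda_W$ as Hermitian modules. Define a nonzero ideal $\mathfrak c\subset\OO_K$ by
\[
 \pi\bigl(\DD(A)_\sigma\bigr)=\mathfrak c\,\DD(B)_\sigma.
\]

\begin{proposition}\label{decomposition}
We have
\[
 h_{\LL}(x)=\Delta(A_0,B)-\sum_{v\nmid\infty}c_v\log N_v+\frac{\log\Nm\mathfrak c}{[K:E]}.
\]
\end{proposition}
\begin{proof}
Over $K$, the map $\pi$ identifies $(\Lie A)_\sigma$ with $(\Lie B)_\sigma=\DD(B)_\sigma$, and hence $x^*\mathcal L^{-1}$ with $\mathcal N$. At each $\rho$, the rational span of \eqref{Betti} is the orthogonal sum of $M_\rho\otimes\Q$ and the part coming from $A'$. The latter gives the positive hyperplane in the definition of the metric, so the identification is an isometry.

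By Lemma~\ref{invertible}, the lattice $x^*\mathcal L^{-1}$ is the image of $\Hom(\DD(A_0)_\sigma,\DD(A)_\sigma)$ in $\mathcal N\otimes K$. This image is $\mathfrak c\mathcal N$. Therefore $h_{\LL}(x)=-\hgt(\NN)+[K:E]^{-1}\log\Nm\mathfrak c$. Finally, $\log\Nm\mathfrak q=-\sum c_v\log N_v$ by Lemma~\ref{lattice}.
\end{proof}

\section{The local terms}\label{local}

In this section we determine $\mathfrak c$. We first explain how de Rham homology behaves under a twist, and then we compute on a Lubin--Tate group.

\subsection{Twisting de Rham lattices}

Let $k$ be a complete discretely valued field of characteristic zero, with perfect residue field $\kappa$ of characteristic $p$ and absolute Galois group $\Gamma$. A \emph{crystalline lattice} is a $\Gamma$-stable $\Z_p$-lattice in a crystalline representation. Let $\fS$ be the power series ring in one variable over the Witt vectors of $\kappa$, with its Frobenius $\varphi$ and the map $\fS\to\OO_k$ given by a uniformizer.

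Kisin constructs a $\Z_p$-linear functor $\fM$ from crystalline lattices to finite free $\fS$-modules, compatible with tensor products and duals. Put $\sD(T)=\varphi^*\fM(T)\otimes_\fS\OO_k$. We use the following properties, valid for every $p$; see \cite[Theorem~1.2.1]{Kis} for the first two and \cite[Theorem~2.12]{KM} for the third.
\begin{enumerate}[(1)]
\item Over a faithfully flat extension $\fS'$ of the localization $\fS_{(p)}$, there is an isomorphism of tensor functors $\fM(T)\otimes_\fS\fS'\simeq T\otimes_{\Z_p}\fS'$.
\item There is an isomorphism of tensor functors $\sD(T)[1/p]\simeq D_{\mathrm{dR}}(T[1/p])$.
\item For a $p$-divisible group $H$ over $\OO_k$ with Tate module $T(H)$, the comparison isomorphism identifies $\sD(T(H))$ with $\DD(H)$.
\end{enumerate}

\begin{lemma}\label{twist}
Let $\OO$ be the ring of integers of a finite extension of $\Q_p$, and let $T,T'$ be crystalline lattices with $\OO$-action. Then $\sD(T)$ is projective over $\OO\otimes_{\Z_p}\OO_k$, and the natural map
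\[
 \sD(T)\otimes_{\OO\otimes\OO_k}\sD(T')\longrightarrow\sD(T\otimes_\OO T')
\]
is an isomorphism.
\end{lemma}
\begin{proof}
The ring $\OO\otimes_{\Z_p}\fS$ is a product of regular local rings of dimension two. The module $\fM(T)$ has depth two, so it is projective over this ring. Thus
\[
 \fM(T)\otimes_{\OO\otimes\fS}\fM(T')\longrightarrow\fM(T\otimes_\OO T')
\]
is a map of free $\fS$-modules. It is an isomorphism over $\fS[1/p]$, where both sides are cut out of $\fM(T\otimes_{\Z_p}T')[1/p]$ by the same idempotent of $(\OO\otimes\OO)[1/p]$. It is an isomorphism over $\fS_{(p)}$ by (1). Its determinant is therefore a unit of $\fS$. Base change gives the lemma.
\end{proof}

\subsection{An isogeny of a Lubin--Tate group}

Fix a finite place $\nu$ of $K$. Through $\sigma$ it induces a prime $\fp$ of $E$ and a place $v$ of $F$. Let $\ord$ be the valuation at $\nu$ with $\ord(\sigma\varpi_v)=1$.

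\begin{proposition}\label{local term}
We have $\ord(\mathfrak c)=\frac12\bigl(c_v+a_v(c_v)\bigr)$.
\end{proposition}
\begin{proof}
Write $\OO=\OO_{E_\fp}$, $c=c_v$ and $N=N_v$. Let $G$ be a Lubin--Tate formal $\OO$-module. Through $\sigma$ we regard it over $\OO_k$, where $k$ is a finite extension of the completed maximal unramified extension of $K_\nu$ over which the points of $G[\varpi_v^c]$ are rational. Let $\chi:\Gamma\to\OO^\times$ be the character of $T(G)$.

We have $\DD(G)_\sigma=\Lie G$. Thus, for a homomorphism $\phi:H\to G$ of $p$-divisible groups, the image of $\sD(T(H))$ in $\DD(G)_\sigma$ is $d\phi(\Lie H)$.

\smallskip
\noindent\textbf{Step 1.} We twist $B$ into $G$. Tensor the surjection of $\fp$-adic Tate modules $T_\fp A\to T_\fp B$ over $\OO$ with the crystalline lattice $\Hom_\OO(T_\fp B,T(G))$, which has rank one. We obtain a surjection $\pi:T\to T(G)$. By Lemma~\ref{twist}, this operation tensors the map $\DD(A)_\sigma\to\DD(B)_\sigma$ with a free $\OO_k$-module of rank one. Hence
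\begin{equation}\label{image}
 \operatorname{im}\bigl(\sD(T)\to\Lie G\bigr)=\mathfrak c\,\Lie G.
\end{equation}

As an $\OO$-module, $T$ is a copy of $\Lambda_\fp$. The decomposition $V=W\oplus W^\perp$ gives a $\Gamma$-stable decomposition $T[1/p]=V_1\oplus V_2$, in which $V_1=T(G)[1/p]$ and $\pi$ is the first projection. Lemma~\ref{lattice} gives
\[
 T\cap V_1=\mathfrak a\,T(G),\qquad \mathfrak a=\mathfrak a_v\OO.
\]
The group $\Gamma$ acts on $V_2$ by the scalar character $\chi'=\chi\chi_{A_0}\chi_B^{-1}$, where $\chi_{A_0}$ and $\chi_B$ are the characters of $T_\fp A_0$ and $T_\fp B$.

By the Hodge--Tate decomposition \cite{Tate}, the weight of $\chi'$ at an embedding $\tau:E_\fp\to k$ is
\[
 1_{\{\sigma\}}(\tau)+1_\Phi(\tau)-1_\Psi(\tau)=1_{\{\bar\sigma\}}(\tau).
\]
A crystalline character with all weights zero is unramified, hence trivial on $\Gamma$. If $v$ is split, $\bar\sigma$ does not induce $\fp$, and so $\chi'=1$. If $v$ is nonsplit, $\chi'$ has the same weights as the conjugate character $\bar\chi$, and so $\chi'=\bar\chi$.

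\smallskip
\noindent\textbf{Step 2.} We settle the two easy cases. If $v\in S_0(W)$, then $\mathfrak a=\OO$ and $\pi$ has an equivariant section. Thus $\ord(\mathfrak c)=0$, as required for $c=0$.

If $v$ is split, then $T$ is the Tate module of a group $H$ isogenous to $G\times(E_\fp/\OO)^n$. Its connected part $H^0$ has Tate module $T\cap V_1=\varpi_v^cT(G)$. By Tate's full faithfulness theorem \cite[Theorem~4]{Tate}, $\pi$ comes from a homomorphism $H\to G$ whose restriction to $H^0$ is $\varpi_v^c$ times an isomorphism. Since $\Lie H=\Lie H^0$, we get $\ord(\mathfrak c)=c$. This is the assertion, because $a_v(c)=c$.

\smallskip
\noindent\textbf{Step 3.} Now let $v$ be nonsplit and outside $S_0(W)$, so that $\mathfrak a=\varpi_v^c\mathfrak D_v$. We reduce to a group of dimension one. Let $T_2$ be the projection of $T$ to $V_2$, and let $e$ generate $T(G)$. The lattice $T$ is the fiber product of $T(G)$ and $T_2$ along a surjection $T_2\to T(G)/\mathfrak aT(G)$. Choose a basis $f_1,\dots,f_n$ of $T_2$ such that $f_1$ maps to the class of $e$ and the other $f_i$ map to zero. Then
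\begin{equation}\label{glue}
 T=\{ae+bf_1:\ a,b\in\OO,\ a\equiv b\bmod\mathfrak a\}\oplus\bigoplus_{i\ge2}\OO f_i.
\end{equation}

Write $\OO=\OO_{F_v}[\alpha]$, so that $\mathfrak D_v=(\alpha-\bar\alpha)$. The elements $b\in\OO$ with $b\equiv\bar b\bmod\mathfrak a$ form the order $\OO_c=\OO_{F_v}+\varpi_v^c\OO$. Hence
\[
 T_c:=T\cap\{be+\bar bf_1:b\in E_\fp\}=\{be+\bar bf_1:b\in\OO_c\}.
\]
This is $\Gamma$-stable because $\chi'=\bar\chi$. It contains $e+f_1$, and the differences $b-\bar b$ for $b\in\OO_c$ generate $\mathfrak a$. So its $\OO$-span is the first summand of \eqref{glue}. Comparing ranks, we see that this summand is $T_c\oplus\alpha T_c$.

The functor $\sD$ is additive, $\pi$ kills the $f_i$, and $\alpha$ acts on $\Lie G$ by an integral scalar. We may therefore replace $T$ by $T_c$ in \eqref{image}. Note that $\pi$ maps $T_c$ isomorphically onto $\OO_ce$.

\smallskip
\noindent\textbf{Step 4.} What remains is the computation underlying \cite{NT} and \cite[Proposition~10.3]{KRY}. Let $C=\varpi_v^{-c}\OO_ce/\OO e$, a subgroup of $G[\varpi_v^c]$ isomorphic to $\OO_{F_v}/\varpi_v^c$. The quotient $G/C$ is a quasi-canonical lifting in the sense of Gross \cite{Gro}. Factor $[\varpi_v^c]$ as
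\[
 G\xrightarrow{\ \psi\ }G/C\xrightarrow{\ \phi\ }G.
\]
Then $\phi$ identifies $T(G/C)$ with $\OO_ce$, so $\ord(\mathfrak c)=\ord(d\phi)=c-\ord(d\psi)$.

By \cite[Theorem~1.4]{Lub}, we have $\psi(X)=\prod_{y\in C}(X+_Gy)$ in a suitable coordinate on $G/C$. Thus $\ord(d\psi)=\sum_{0\ne y\in C}\ord(y)$. For $1\le j\le c$, there are $N^j(1-N^{-1})$ points of $C$ with annihilator $\varpi_v^j\OO$. By Lubin--Tate theory, each is a root of an Eisenstein polynomial over $\OO$ of degree
\[
 \#(\OO/\varpi_v^j)^\times=N^{2j}(1-N^{-1})(1-\epsilon_vN^{-1}).
\]
A uniformizer of $\OO$ has valuation $(1-\epsilon_v)/2$. Therefore, by \eqref{av},
\[
 \ord(d\psi)=\frac{1-\epsilon_v}2\sum_{j=1}^c\frac{N^{-j}}{1-\epsilon_vN^{-1}}=\frac{c-a_v(c)}2.\qedhere
\]
\end{proof}

\section{Comparison with Faltings heights}\label{global}

It remains to evaluate the invariant \eqref{Delta}. In the first two subsections the nearby pair is arbitrary, so $\Phi$ and $\sigma$ are allowed to vary.

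\subsection{Independence of the nearby pair}

We use two theorems on a Hodge class $f$ on an abelian variety over $K\subset\C$. By Deligne \cite[Theorem~2.11 and Proposition~2.9]{Del}, after enlarging $K$, its de Rham component $f_{\mathrm{dR}}$ is defined over $K$, its \'etale component is Galois invariant, and for every $\rho:K\to\C$ both come from one rational Betti class $f_\rho$. By Blasius and Wintenberger \cite[Theorem~0.3]{Bla}, the $p$-adic comparison isomorphism at each finite place matches the \'etale and de Rham components.

\begin{proposition}\label{independence}
The number $\Delta=\Delta(A_0,B)$ is the same for all nearby pairs.
\end{proposition}
\begin{proof}
Take two pairs, and mark the data of the second with a prime. Conjugating a pair by $\Gal(K/\Q)$ does not change \eqref{Delta}, so we may assume that $\sigma=\sigma'$. In both $M_\Q$ and $M'_\Q$, the $\sigma$-eigenline has Hodge type $(-1,1)$, its conjugate has type $(1,-1)$, and the other eigenlines have type $(0,0)$. Any $E$-linear isomorphism $f:M_\Q\to M'_\Q$ is thus a Hodge class on the product of the four abelian varieties.

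Write $f(M)=\mathfrak bM'$ and $q'\circ f=aq$, with $\mathfrak b$ a fractional ideal of $E$ and $a\in F^\times$. Then
\begin{equation}\label{norms}
 |\Nm a|\,\Nm\mathfrak q=\Nm\mathfrak b\,\Nm\mathfrak q'.
\end{equation}
The relation $q'\circ f=aq$ can be tested on Tate modules, so it holds for every $f_\rho$. Hence $f_{\mathrm{dR}}:\mathcal N\otimes K\to\mathcal N'\otimes K$ multiplies the norm at $\rho$ by $|\rho\sigma(a)|^{1/2}$.

Let $\nu$ be a finite place of $K$, inducing $\fp$ through $\sigma$. Lemma~\ref{twist}, applied to $T_\fp B=T_\fp A_0\otimes_{\OO_{E_\fp}}M_\fp$, shows that the comparison isomorphism identifies the completion $\mathcal N_\nu$ with $\sD(M_\fp)_\sigma$. The same holds for the second pair. If $b$ generates $\mathfrak b_\fp$, then $b^{-1}f:M_\fp\to M'_\fp$ is an isomorphism of crystalline lattices. It follows that $f_{\mathrm{dR}}(\mathcal N)=\sigma(\mathfrak b)\mathcal N'$. Altogether,
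\[
 \hgt(\NN)=\hgt(\NN')-\log\Nm\mathfrak b+\log|\Nm a|,
\]
and \eqref{norms} finishes the proof.
\end{proof}

\subsection{Averaging over CM types}

\begin{proposition}\label{average}
We have $\Delta=4\bar h+\log(d_Fd_{E/F})$.
\end{proposition}
\begin{proof}
For each CM type $\Phi$, choose a polarized abelian variety $A_\Phi$ of type $(\OO_E,\Phi)$ over $K$. At each $\rho$, give $H_1(A_\Phi^\rho,\C)$ its Hodge metric: the eigenlines of $E$ are orthogonal, and on each of them $\|y\|^2=|\langle y,\bar y\rangle|$ for the Riemann form. This metrizes the line bundles $\DD(A_\Phi)_\tau$. Put
\[
 e(\Phi,\tau)=\hgt\bigl(\DD(A_\Phi)_\tau\bigr),\qquad
 e(\Phi)=\sum_{\tau\notin\Phi}e(\Phi,\tau)-\sum_{\tau\in\Phi}e(\Phi,\tau).
\]
We compute the average of $e(\Phi)$ in two ways.

\smallskip
\noindent\textbf{Step 1.} For a nearby pair $(A_\Phi,A_\Psi)$ and $m\in M_\rho$, we have $\langle my,m\bar y\rangle=\langle q(m)y,\bar y\rangle$. So the Hodge metrics induce the given metric on $\mathcal N$, and
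\[
 \Delta=e(\Phi,\sigma)-e(\Psi,\sigma)-\log\Nm\mathfrak q.
\]
Sum this over the $d2^d$ ordered nearby pairs. Reversing a pair inverts $\mathfrak q$, so the last terms cancel, and
\begin{equation}\label{first average}
 2^{-d}\sum_\Phi e(\Phi)=d\Delta.
\end{equation}

\smallskip
\noindent\textbf{Step 2.} Write $A=A_\Phi$ and $\omega_A=(\det\Lie A)^{-1}$. The identification $\DD(A)=H^1_{\mathrm{dR}}(A^\vee)$ gives
\begin{equation}\label{determinant}
 \det\DD(A)\otimes(\det\Lie A)^{-2}=\det\Fil A\otimes(\det\Lie A)^{-1}=\omega_{A^\vee}\otimes\omega_A.
\end{equation}
We claim that the Hodge metric on the left is the Faltings metric on the right. At a complex place, take $0\ne y\in\det\Fil A$, and let $\alpha\in\omega_A$ be dual to $\bar y\in\det\Lie A$. The Hodge norm of $y\otimes\alpha$ is one. Write $y\wedge\bar y$ as $\gamma$ times a generator of $\det H_1(A,\Z)$. Since $H_1(A,\Z)$ corresponds to $2\pi iH^1(A^\vee,\Z)$, the Faltings norms are
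\[
 \|\alpha\|^2=(2\pi)^{-d}|\gamma|^{-1},\qquad \|y\|^2=(2\pi)^{-d}(2\pi)^{2d}|\gamma|.
\]
Their product is one, which proves the claim. With the conjugate action, $A^\vee$ also has type $(\OO_E,\Phi)$. As $[K:\Q]=2d[K:E]$, the value of $\hgt$ on \eqref{determinant} is $4d\,h(\Phi)$.

\smallskip
\noindent\textbf{Step 3.} For distinct $\tau,\tau'\in H_E$, let $\mathfrak d(\tau,\tau')\subset\OO_K$ be the ideal generated by the elements $\tau a-\tau'a$ with $a\in\OO_E$. For $\Sigma\subset H_E$, let $\mathfrak d_\Sigma$ be the product of these ideals over the unordered pairs in $\Sigma$, and put $\delta(\Sigma)=[K:\Q]^{-1}\log\Nm\mathfrak d_\Sigma$.

The module $\DD(A)$ is invertible over $\OO_E\otimes\OO_K$, and each $\OO_{E_\fp}$ is monogenic over $\Z_p$. By Vandermonde's formula, the image of $\DD(A)$ in $\bigoplus_{\tau\in\Sigma}\DD(A)_\tau$ therefore has determinant $\mathfrak d_\Sigma\bigotimes_{\tau\in\Sigma}\DD(A)_\tau$. This image is $\DD(A)$ for $\Sigma=H_E$ and $\Lie A$ for $\Sigma=\Phi$. Hence Step~2 gives
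\begin{equation}\label{second average}
 4d\,h(\Phi)=e(\Phi)-2d\,\delta(H_E)+4d\,\delta(\Phi).
\end{equation}

The square of $\mathfrak d_{H_E}$ is generated by the discriminant of $E$, so $\delta(H_E)=\log d_F+\frac12\log d_{E/F}$. The ideal $\mathfrak d(\tau,\bar\tau)$ is generated by the image of the different of $E/F$ under $\tau$. Thus the $d$ conjugate pairs contribute $\frac12\log d_{E/F}$ to $\delta(H_E)$, and the other pairs contribute $\log d_F$. A conjugate pair lies in no CM type, while any other pair lies in a quarter of them. So the average of $\delta(\Phi)$ is $\frac14\log d_F$. Averaging \eqref{second average}, using \eqref{first average} and dividing by $d$, we find
\[
 4\bar h=\Delta-2\log d_F-\log d_{E/F}+\log d_F.\qedhere
\]
\end{proof}

\subsection{Proofs of the main theorems}

\begin{proof}[Proof of Theorem~\ref{comparison}]
Sum Proposition~\ref{local term} over the places of $K$. Since $[K:F]=2[K:E]$, we get
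\[
 \frac{\log\Nm\mathfrak c}{[K:E]}=\sum_{v\nmid\infty}\bigl(c_v+a_v(c_v)\bigr)\log N_v.
\]
Proposition~\ref{decomposition} becomes $h_{\LL}(x)=\Delta+\sum_v a_v(c_v)\log N_v$, and Proposition~\ref{average} gives the value of $\Delta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Theorem~\ref{comparison}, all points of the cycle have the same height, which therefore equals $\LL\cdot\mathcal P$. By \eqref{Colmez}, $4\bar h+\log(d_Fd_{E/F})=-2L_f'(0,\eta)/L_f(0,\eta)$.
\end{proof}

\begin{remark}
Properness of $\mathcal X$ was never used: the CM points extend to integral points because their abelian varieties have potentially good reduction. The case $F=\Q$ is thus covered by the same proof, with no condition on $S_0(W)$. In that case \eqref{Colmez} is the Chowla--Selberg formula.
\end{remark}

\end{document}
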